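\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Joos's bound for induced matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joos proved that every graph with $n$ vertices, no isolated vertices and
maximum degree $\Delta\ge 1000$ has an induced matching with at least
$n/\bigl((\lceil\Delta/2\rceil+1)(\lfloor\Delta/2\rfloor+1)\bigr)$ edges,
and that this is sharp. We give a self-contained one-page proof that works
for all $\Delta\ge 11$. The proof also yields a linear-time algorithm and,
for $\Delta\ge12$, all extremal graphs.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A matching in a graph $G$ is \emph{induced} if
no edge of $G$ joins two of its edges. Let $\nu_s(G)$ be the largest size of
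an induced matching in $G$. For a positive integer $\Delta$, put
\[
 B=\left(\left\lceil\frac{\Delta}{2}\right\rceil+1\right)
   \left(\left\lfloor\frac{\Delta}{2}\right\rfloor+1\right)
  =\left\lfloor\frac{(\Delta+2)^2}{4}\right\rfloor .
\]
Thus $B$ is the largest product of two integers with sum $\Delta+2$.

\paragraph{Known results.}
Let $G$ have $n$ vertices, maximum degree $\Delta$ and no isolated vertices.
Joos~\cite[Theorem~1]{J} proved that $\nu_s(G)\ge n/B$ if $\Delta$ is
sufficiently large. His proof is written for $\Delta\ge1000$ and gives a
polynomial-time algorithm. He remarks that with more effort the threshold can
be lowered to $200$. He also shows that the bound is sharp: let $H_s$ be
obtained from the complete graph on $s$ vertices by attaching $\Delta+1-s$
leaves to each vertex. For
$s\in\{\lfloor\Delta/2\rfloor+1,\lceil\Delta/2\rceil+1\}$, the graph $H_s$
has $B$ vertices and $\nu_s(H_s)=1$.

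Joos conjectured that the bound holds for all connected graphs with
$\Delta\ge3$, with two exceptions. The case $\Delta=3$ is a theorem of Joos,
Rautenbach and Sasse~\cite{JRS}, who also proved
$\nu_s(G)\ge 4n/(\Delta+2)^2$ for graphs of girth at least $6$. The case
$\Delta=4$ is due to Joos and Nguyen~\cite{JN}.

To our knowledge, the proof in~\cite{J} is the only previous proof for large
$\Delta$. It takes an extremal counterexample, deletes the neighbourhood of a
carefully chosen edge, and bounds the number of vertices that become
isolated. This takes three preliminary claims and two further cases, one of
which requires an integer optimization in four variables.

\paragraph{What is new.}
We give a short direct proof of the following stronger statement.

\begin{theorem}\label{main}
Let $\Delta\ge1$ be an integer and let $K=\max\{B,\,4\Delta-2\}$. Every graph
$G$ with $n$ vertices, maximum degree at most $\Delta$ and no isolated
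vertices satisfies $\nu_s(G)\ge n/K$. In particular, if $\Delta\ge11$, then
\[
 \nu_s(G)\ \ge\
 \frac{n}{\left(\lceil\frac{\Delta}{2}\rceil+1\right)
          \left(\lfloor\frac{\Delta}{2}\rfloor+1\right)}.
\]
\end{theorem}

The second assertion follows from the first, because $4\Delta-2\le B$ is
equivalent to $4\Delta-2\le(\Delta+2)^2/4$, that is, to $(\Delta-6)^2\ge24$.

The idea is to fix an ordinary matching first, giving priority to vertices of
small degree, and to spread the $n$ vertices as weight over its edges. A heavy
matching edge sends many edges to unmatched vertices, so it has few left to
send to other matching edges. The induced matching can then be chosen
greedily inside this matching. The graph $G$ is never modified, so there are
no newly isolated vertices to count.

Some ingredients are familiar. The weights $1/d(x)$ also appear in~\cite{J}.
Looking for an induced matching inside an ordinary one is standard (see, for
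example,~\cite{LR}), and Step~3 below is the usual greedy proof of the
Caro--Wei bound~\cite{C,W}. The new point is that our choice of matching
gives the inequality~\eqref{key} for every one of its edges. No outside result
is used.

\section{Proof of Theorem~\ref{main}}

Throughout, $d(x)$ is the degree of $x$ in $G$.

\paragraph{Step 1: a greedy matching.}
For an edge $e=uv$, let $k(e)=\min\{d(u),d(v)\}$. Scan the edges of $G$ in
nondecreasing order of $k(e)$, keeping each edge that is disjoint from those
already kept. Let $M$ be the resulting maximal matching, and let $U$ be the set
of vertices it does not cover. Then $U$ is independent, and
\begin{equation}\label{greedy}
 d(x)\ge k(e)\quad\text{whenever $x\in U$ is adjacent to an end $u$ of
 $e\in M$.}
\end{equation}
Indeed, otherwise $xu$ would have been scanned before $e$, while both $x$ and
$u$ were uncovered, and so would have been kept.

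\paragraph{Step 2: weights and conflicts.}
Give each edge of $M$ weight $2$. Then, for every $x\in U$ and every neighbour
$u$ of $x$, add $1/d(x)$ to the weight of the edge of $M$ that covers $u$. Let
$w(e)$ be the final weight of $e\in M$. As $G$ has no isolated vertices, each
$x\in U$ contributes exactly $1$ in total, so
\begin{equation}\label{total}
 \sum_{e\in M}w(e)=2|M|+|U|=n .
\end{equation}
Say that two edges of $M$ \emph{conflict} if they are equal or are joined by
an edge of $G$. Let $c(e)$ be the number of edges of $M$ that conflict with
$e$. We claim that
\begin{equation}\label{key}
 w(e)\,c(e)\le K\qquad\text{for every }e\in M .
\end{equation}

Fix $e\in M$. Write $k=k(e)$, let $q$ be the number of edges between the ends
of $e$ and $U$, and put $r=q/k$. By~\eqref{greedy}, each of these $q$ edges
adds at most $1/k$ to $w(e)$. Moreover, at most $(\Delta-1)+(k-1)$ edges other
than $e$ meet $e$, and the $q$ of them that go to $U$ create no conflict.
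Hence
\[
 w(e)\le 2+r\qquad\text{and}\qquad c(e)\le\Delta-1+k-q .
\]
If $q\ge k$, let $t=1+q-k$. Then $r=1+(q-k)/k\le t$, and since $t$ is an
integer,
\begin{equation}\label{tight}
 w(e)\,c(e)\le(2+r)(\Delta-t)\le(2+t)(\Delta-t)\le B .
\end{equation}
If $q<k$, then $k-q=(1-r)k\le(1-r)\Delta$, and so
\[
 w(e)\,c(e)\le(2+r)\bigl((2-r)\Delta-1\bigr)
 =(4-r^2)\Delta-2-r\le4\Delta-2 .
\]
This proves~\eqref{key}.

\paragraph{Step 3: a greedy induced matching.}
Start with the list of all edges of $M$. While the list is nonempty, select an
edge $e$ on it with the smallest value of $c(e)$, and remove from the list all
edges that conflict with $e$, including $e$ itself. (The values of $c$ are not
updated.) The selected edges form an induced matching.

The round that selects $e$ removes at most $c(e)$ edges. By~\eqref{key}, each
such edge $f$ has $w(f)\le K/c(f)\le K/c(e)$. So every round removes weight at
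most $K$, and by~\eqref{total} there are at least $n/K$ rounds. \qed

\section{Two by-products}

The proof of Theorem~\ref{main} is complete, and this section is not needed
for it.

First, the proof finds an induced matching of size at least $n/K$ in time
$O(n+|E(G)|)$, with a constant independent of $\Delta$. Steps 1 and 3 are each
a single scan after a bucket sort, by $k$ and by $c$ respectively. The
conflicts can be read off the adjacency lists in linear time, and the weights
are used only in the analysis.

Second, tracing equality shows that Joos's examples are the only extremal
ones.

\begin{proposition}
Let $\Delta\ge12$ and let $G$ be as in Theorem~\ref{main}. Then
$\nu_s(G)=n/B$ if and only if every component of $G$ is isomorphic to
$H_{\lfloor\Delta/2\rfloor+1}$ or $H_{\lceil\Delta/2\rceil+1}$.
\end{proposition}

\begin{proof}
Each of these two graphs has $B$ vertices and $\nu_s=1$, which gives
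sufficiency. Conversely, suppose $\nu_s(G)=n/B$. Since Theorem~\ref{main}
applies to each component, we may assume that $G$ is connected. As
$\Delta\ge12$, we have $K=B>4\Delta-2$.

Every round of Step~3 must remove weight exactly $B$, which forces
$w(e)c(e)=B$ for every $e\in M$. So each $e\in M$ has $q\ge k$, with equality
throughout~\eqref{tight}:
\[
 w(e)=2+r=2+t,\qquad c(e)=\Delta-t,\qquad (2+t)(\Delta-t)=B .
\]
The last equation gives $t\ge\lfloor\Delta/2\rfloor-1>1$, so $q>k$. Now $r=t$
forces $k=1$. Thus one end of $e$ is a leaf; call the other end $v_e$. Also
$w(e)=2+q$, so all neighbours of $v_e$ in $U$ are leaves.

It follows that $G$ is obtained from the connected graph
$F=G[\{v_e:e\in M\}]$ by attaching $w(e)-1$ leaves to each $v_e$, and that
$v_e$ has degree $c(e)-1$ in $F$. Every independent set of $F$ gives an induced
matching of $G$ of the same size, so it has at most $n/B$ vertices.

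We show that $F$ is complete by the standard argument for equality in the
Caro--Wei bound~\cite{AS}. In a uniformly random ordering of $V(F)$, the
vertices that precede all their neighbours in $F$ form an independent set of
expected size
\[
 \sum_{e\in M}\frac1{c(e)}=\sum_{e\in M}\frac{w(e)}{B}=\frac nB .
\]
This set therefore has size exactly $n/B$ for every ordering. If $F$ had an
induced path $xyz$, then two orderings that begin with $x,y,z$ and with
$x,z,y$, and agree afterwards, would give sets of different sizes. So $F$,
being connected, is complete.

Let $s=|V(F)|$. For all $e\in M$ we now have $c(e)=s$ and
$w(e)=\Delta+2-s$. Hence $G\cong H_s$ and $s(\Delta+2-s)=B$, as required.
\end{proof}

Together with~\cite{JRS,JN}, Theorem~\ref{main} reduces Joos's conjecture to
the six values $5\le\Delta\le10$. We do not settle these. For them the theorem
gives $\nu_s(G)\ge n/(4\Delta-2)$.

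\end{document}
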